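\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\para}[1]{\refstepcounter{thm}\medskip\noindent\textbf{\thethm. #1}\ }

\title{Limits of surfaces of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $d\ge5$ with $d\equiv1\bmod4$, smooth surfaces of degree $d$ in $\P^3$ specialise to a smooth surface which is not a hypersurface. If the limit may have Du Val singularities, the same holds whenever $d-1$ or $d-2$ is not squarefree, and so for at least $70\%$ of all primes. We also construct nodal limits of threefolds of prime degree which are not hypersurfaces.
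\end{abstract}

\tableofcontents

\section{Introduction}

\para{}
This paper is about varieties which are limits of hypersurfaces but are not hypersurfaces themselves. The terminology is fixed in \ref{basic}.

Mori \cite{Mori} found smooth limits of this kind in composite degree, and asked whether they are absent in prime degree once the dimension is at least $3$. This is known for degrees $2$, $3$ and $5$, and for septic threefolds; see Ottem--Schreieder \cite{OS}. The restriction on the dimension is needed because of quintics: Horikawa \cite{Horikawa} found smooth limits of quintic surfaces whose canonical system has a base point, and Griffin \cite{Griffin} gave equations for such limits of surfaces and of curves. For curves, DeVleming and Stapleton \cite{DS} found examples in every Markov degree greater than $2$, and showed that there are none in degree $7$.

For surfaces it has remained open, as far as we know, whether Mori's question has a negative answer for any prime other than $5$. We show that it does for infinitely many.

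\begin{thm}\label{main}
Let $d\ge5$.
\begin{itemize}
\item[\rm(i)] If $d\equiv1\bmod4$, then there is a smooth limit of surfaces of degree $d$ which is not a hypersurface.
\item[\rm(ii)] If $d-1$ or $d-2$ is not squarefree, then there is a limit of surfaces of degree $d$, with at worst Du Val singularities and ample canonical class, which is not a hypersurface.
\end{itemize}
In both cases the limit is not even birational to a surface of degree $d$ in $\P^3$.
\end{thm}

The limits in (ii) are canonical models. So for these degrees, the hypersurfaces with at worst Du Val singularities do not form a closed subset of the moduli space of surfaces of general type. After a base change and a simultaneous resolution \cite{Artin}, (ii) also gives a smooth proper family with projective fibres, although the morphism need not be projective.

\para{}
The proof occupies Section \ref{proof}. As in Mori's example, we degenerate $\P^3$ to a cone over a surface $\Gamma$ of degree $a$; this is the classical sweeping out of the cone (cf.~\cite{Pinkham}). If $a$ does not divide $d$, then the limit of a surface of degree $d$ must pass through the vertex. We take $\Gamma$ singular, so that the cone carries a Weil divisor of fractional degree $d/a$, and we use a norm form to make our surfaces collapse $a$ times onto this divisor. The required limit appears on normalising the total space. If $d\equiv j\bmod a^2$, then it has a single point over the vertex, of multiplicity $j$. For $j=2$ this point is a node, which a canonical model is allowed to have.

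\para{}
The primes below $100$ covered by Theorem \ref{main} are
\[5,\ 11,\ 13,\ 17,\ 19,\ 29,\ 37,\ 41,\ 47,\ 53,\ 61,\ 73,\ 83,\ 89,\ 97.\]
By Dirichlet's theorem, (i) covers half of all primes. Considering residues modulo $4$, $9$ and $25$ shows that (ii) covers a set of primes of lower density at least $1-\frac12\cdot\frac46\cdot\frac{18}{20}=\frac7{10}$. We do not decide the remaining primes. The first case left is the following:
\begin{quote}
Is every limit of septic surfaces with Du Val singularities and ample canonical class a hypersurface?
\end{quote}

\para{}
Our construction does not answer Mori's question in dimension $3$, but it shows that smoothness of the limit cannot be weakened there, even to allow nodes.

\begin{thm}\label{threefolds}
Let $d\ge5$ and $d\equiv1\bmod4$. Then there is a limit of threefolds of degree $d$ in $\P^4$ which is not a hypersurface, and whose only singularities are $(d-1)^2/8$ ordinary double points.
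\end{thm}

This is proved in Section \ref{special}, where we also describe some limits of small degree.

\para{}
The ground field is $\C$ throughout.

\section{Hypersurfaces and their limits}

\para{Basic properties of limits.}\label{basic}
A \emph{limit} of $n$-folds of degree $d$ is the fibre $X_0$ of a flat projective morphism $\X\to T$ to a smooth pointed curve $(T,0)$, all of whose other fibres are smooth hypersurfaces of degree $d$ in $\P^{n+1}$. We say that $X_0$ \emph{is a hypersurface} if it is isomorphic to a hypersurface in $\P^{n+1}$, of any degree.

\begin{prop}\label{criterion}
Let $X$ be a normal Gorenstein projective variety of dimension $n\in\{2,3\}$, and let $L$ be an ample line bundle with $L^n=d\ge5$ and $\omega_X\cong L^{d-n-2}$. Suppose that $L$ has $n+2$ linearly independent sections which either have a common zero or satisfy a homogeneous relation of degree less than $d$. Then:
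\begin{itemize}
\item[\rm(i)] $X$ is not a hypersurface.
\item[\rm(ii)] If moreover $X$ is a limit of surfaces of degree $d$ with at worst Du Val singularities, then $X$ is not birational to a surface of degree $d$ in $\P^3$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Suppose that $X$ is a hypersurface of degree $e$, with hyperplane bundle $M$. If $d>n+2$, then $e>n+2$ and $e(e-n-2)^n=K_X^n=d(d-n-2)^n$, so $e=d$. Hence $L\otimes M^{-1}$ is torsion, and it is trivial because $X$ is simply connected. If $d=n+2$, then $n=3$ and $e=d=5$. In this case $M$ generates $\operatorname{Pic}X$ by the Grothendieck--Lefschetz theorem, and $L^3=M^3$. So $L\cong M$ in both cases, and the given sections form a basis of $H^0(X,M)$. Such a basis has no common zero and no relation of degree less than $d$.

(ii) Suppose that $X$ is birational to an integral surface $S\subset\P^3$ of degree $d$, with adjoint ideal $\mathcal J$. By \cite[Proposition 9.3.48]{Lazarsfeld}, $p_g(X)=h^0(\P^3,\mathcal J(d-4))$, and $\mathcal J$ is trivial exactly when $S$ is normal with at worst Du Val singularities. Semicontinuity gives $p_g(X)\ge h^0(\P^3,\Oh(d-4))$, so $\mathcal J$ is trivial. Then $S$ and $X$ are birational canonical models, hence isomorphic. This contradicts (i).
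\end{proof}

\begin{eg}[Mori]\label{mori}
Let $d=am\ge5$ with $a,m\ge2$, and let $\gamma,h$ be general forms of degrees $a,d$ in $x_0,\dots,x_3$. In $\P(1,1,1,1,a)$, with last coordinate $y$, set
\[X_t=\{\gamma=ty,\ y^m=h\}.\]
For $t\ne0$ we eliminate $y$ and obtain a surface of degree $d$ in $\P^3$. The surface $X_0$ is smooth, and the $x_i$ satisfy the relation $\gamma=0$ on it. So Proposition \ref{criterion} applies to $X_0$.
\end{eg}

\para{Recognising a normalisation.}
We shall compute normalisations locally, in the analytic category. Let $U$ be a complex manifold of dimension $n+2$, let $g$ be a holomorphic function on $U$, and let $\Delta$ be a disc with coordinate $t$. Let $\X'\subset U\times\Delta$ be a reduced closed subspace in which $\{tg\ne0\}$ is dense.

\begin{lem}\label{chart}
Let $p\in U\times\{0\}$, and let $\V\subset U\times\Delta\times\C^r$ be defined by $r+2$ equations. Write $V_0$ for the subspace $t=0$ of $\V$. Suppose that
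\begin{itemize}
\item[\rm(a)] $\V$ is finite over $U\times\Delta$;
\item[\rm(b)] over $\{tg\ne0\}$, the projection maps $\V$ isomorphically onto $\X'$;
\item[\rm(c)] at each point over $p$, the germ of $V_0$ is normal of dimension $n$, and $g$ does not vanish identically on it.
\end{itemize}
Then $\V$ is the normalisation of $\X'$ over a neighbourhood of $p$.
\end{lem}

\begin{proof}
At a point over $p$, the $r+2$ equations and $t$ form a regular sequence, because they define a germ of codimension $r+3$. So $\V$ is flat over $\Delta$ with normal fibre, and hence is normal there. By (c), the set $\{tg\neq0\}$ is dense in $\V$ near that point. By (a), both statements hold on all of $\V$ after shrinking $U\times\Delta$. By (a) and (b), $\V\to\X'$ is then finite and bimeromorphic.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We prove the following more precise statement.

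\begin{thm}\label{precise}
Let $j\in\{1,2\}$, $a>j$, $k\ge1$ and $d=ka^2+j$. There is a limit $X_0$ of surfaces of degree $d$ with the following properties.
\begin{itemize}
\item[\rm(i)] $X_0$ carries an ample line bundle $L$ with $L^2=d$ and $\omega_{X_0}\cong L^{d-4}$, and $L$ has four linearly independent sections vanishing at a point $b$.
\item[\rm(ii)] The point $b$ is smooth if $j=1$, and is of type $A_1$ if $j=2$.
\item[\rm(iii)] If $a=2$, then $X_0\setminus\{b\}$ is smooth. If $a\ge3$, then its singularities are $kj(a-j)$ points of type $A_{a-2}$.
\end{itemize}
\end{thm}

Theorem \ref{main} follows from this and Proposition \ref{criterion}. Part (i) is the case $(a,j)=(2,1)$. In part (ii), the only case not covered by Theorem \ref{precise} is $4\mid d-2$. Then $d$ is even, and Example \ref{mori} applies.

For use in Section \ref{special}, we work in any dimension $n\ge2$ until the end of \ref{vertex}.

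\para{The family.}\label{family}
Let $\P=\P(1^{n+2},a)$, with coordinates $x_0,\dots,x_{n+1},y$, and let $v$ be the point $x=0$. Choose general forms $\ell,f,g$ in the $x_i$, and general weighted forms $\alpha,\beta,h$ in the $x_i$ and $y$, of the following degrees:
\[
\begin{array}{c|cccccc}
 &\ell&f&g&\alpha&\beta&h\\\hline
\text{degree}&1&j&a-j&ka&(k-1)a+j+1&d
\end{array}
\]
Then $\alpha\ell+\beta g$ is homogeneous of degree $ka+1$, and
\[F=f\alpha^a+\frac{(\alpha\ell+\beta g)^a-(\alpha\ell)^a}{g}\]
is a polynomial, homogeneous of degree $d$. Let $Y_t\subset\P$ be the hypersurface
\begin{equation}\label{Y}
\ell^a-fg=t^ay,
\end{equation}
so that $Y_0$ is the cone with vertex $v$ over $\Gamma=\{\ell^a=fg\}\subset\P^{n+1}$. For $t\ne0$ we have $Y_t\cong\P^{n+1}$, and
\[X_t=Y_t\cap\{F=t^ah\}\]
is a hypersurface of degree $d$. Since $h$ is general, $X_1$ is smooth. Let $T\subset\A^1$ be the open set consisting of $0$ and those $t\ne0$ for which $X_t$ is a smooth hypersurface. Let $\X'\subset\P\times T$ be the closure of the union of the $X_t$ with $t\neq0$, and let $\X$ be the normalisation of $\X'$. It is flat and projective over $T$. We define $X_0$ to be its fibre over $0$.

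Modulo \eqref{Y} we have
\begin{equation}\label{norm}
gF=(\alpha\ell+\beta g)^a-t^ay\alpha^a=\prod_s(\alpha\ell+\beta g-ts\alpha).
\end{equation}
Here and below, $s$ runs over the $a$ roots of $s^a=y$, so that such products are polynomial in $y$. It follows that over $\{tg\ne0\}$, the variety $\X'$ is defined by \eqref{Y} together with the following equations, in one extra variable $z$:
\begin{align}
tz&=\alpha\ell+\beta g,\label{z1}\\
z^a&=y\alpha^a+gh.\label{z2}
\end{align}

\para{General position.}\label{general}
Let $\Sigma=\{\ell=f=g=0\}\subset Y_0$. By Bertini's theorem we may assume the following.
\begin{itemize}
\item[(G1)] The subschemes $\{f=0\}$, $\{\ell=f=0\}$ and $\{\ell=f=g=0\}$ of $\P^{n+1}$ are smooth of codimensions $1$, $2$ and $3$, and $\Gamma$ is smooth outside the last of them.
\item[(G2)] The coefficient of $y^k$ in $\alpha$ is $1$, and the divisors
\[B_1=\{\alpha\ell+\beta g=0\}\subset Y_0\cap\{g\ne0\},\qquad
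B_2=\{\alpha f+\beta\ell^{a-1}=0\}\subset Y_0\cap\{f\ne0\}\]
are smooth.
\item[(G3)] The divisor of $y\alpha^a+gh$ on $B_1$ and the divisor of $y(-\beta\ell^{a-2})^a+f^{a-1}h$ on $B_2$ are smooth.
\end{itemize}
For the last part of (G1), vary $g$ to get smoothness where $f\ne0$; where $f=0$, the equation of $\Gamma$ has differential $-g\,df$. Thus $\Gamma$ is normal, hence irreducible, and $Y_0\setminus\Sigma$ is smooth. For (G2), vary $\beta$ and $\alpha$ respectively, and then rescale both by the same constant. For (G3), vary $h$. In each case we use that the forms of any positive degree have no base point on $\P\setminus\{v\}$.

We now describe $X_0$ over each point $p\in Y_0$ by means of Lemma \ref{chart}. If $p\ne v$, we work in an affine chart $x_i=1$ containing $p$, and regard all forms as functions there.

\para{Points outside $\Sigma$.}\label{outside}
If $g(p)\ne0$, define $\V$ by \eqref{Y}, \eqref{z1} and \eqref{z2}. Conditions (a) and (b) are clear. The fibre $V_0$ is the cyclic cover \eqref{z2} of $B_1$, which is smooth by (G2) and (G3).

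If $g(p)=0$, then $\ell(p)=0$, and so $f(p)\ne0$. Define $\V$ by \eqref{Y} and the following equations, in one extra variable $w$:
\begin{equation}\label{w}
tw=\alpha f+\beta\ell^{a-1},\qquad
\prod_s\Bigl(w+\beta\sum_{i=1}^{a-1}\ell^{a-1-i}t^{i-1}s^i\Bigr)=f^{a-1}h.
\end{equation}
The second equation is monic in $w$, which gives (a). For (b), put $\psi_s=\sum_{i=0}^{a-1}\ell^{a-1-i}(ts)^i$. By \eqref{Y} we have $(\ell-ts)\psi_s=fg$, so
\[(\ell-ts)(\alpha f+\beta\psi_s)=f\,(\alpha\ell+\beta g-ts\alpha).\]
Taking the product over $s$ and using \eqref{Y} and \eqref{norm}, we get $\prod_s(\alpha f+\beta\psi_s)=f^{a-1}F$ wherever $fg\ne0$. Hence, after multiplication by $t^a$, the second equation of \eqref{w} says that $F=t^ah$. This proves (b).

The fibre $V_0$ is the cyclic cover $w^a=y(-\beta\ell^{a-2})^a+f^{a-1}h$ of $B_2$, so it is smooth. On $B_2$, the vanishing of $g$ forces $\ell=g=\alpha=0$, and this locus has dimension $n-1$ because $\alpha(v)\neq0$. So (c) holds. We conclude that $X_0$ is smooth over $Y_0\setminus\Sigma$.

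\para{Points of $\Sigma$ where $\alpha\ne0$.}\label{sigma}
On the open set $\alpha\ne0$, define $\V$ by \eqref{z1}, \eqref{z2} and the polynomial equation
\begin{equation}\label{f}
\alpha^af=t^ah+\frac{(tz-\beta g)^a-(tz)^a}{g}.
\end{equation}
Condition (a) follows from \eqref{z2}. Given \eqref{z1} and \eqref{z2}, multiplying \eqref{f} by $g$ turns it into $\alpha^afg=\alpha^a(\ell^a-t^ay)$, which is \eqref{Y}. This proves (b). The fibre $V_0$ is
\begin{equation}\label{V0}
\alpha\ell+\beta g=0,\qquad \alpha^af=(-\beta)^ag^{a-1},\qquad z^a=y\alpha^a+gh.
\end{equation}
The locus $g=0$ in $V_0$ is finite over $\Sigma$, so it has dimension at most $n-1$.

Suppose that $p\in\Sigma\setminus\{v\}$. By (G1), the differentials $d\ell,df,dg,dy$ are independent at $p$. At a point over $p$, and modulo $dg$, the first two equations of \eqref{V0} have differentials $\alpha\,d\ell$ and $\alpha^a\,df$. If $y(p)\ne0$, then $z\ne0$ and the differential of the third equation involves $dz$. If $y(p)=0$, then that differential is $\pm\alpha^a\,dy$ modulo $dg$. In both cases the three differentials are independent. Hence (c) holds, and $X_0$ is smooth over $p$.

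\para{The vertex.}\label{vertex}
Near $v$, the space $\P$ is the quotient of the chart $\{y=1\}=\C^{n+2}$ by the scalar action of $\mu_a$. We apply Lemma \ref{chart} to the preimage of $\X'$ in this chart, with $\V$ as in \ref{sigma}.

Over the origin we have $z^a=1$, which gives $a$ points. At each of them, the third equation of \eqref{V0} determines $z$ as a holomorphic function of $x$. So the germ of $V_0$ is isomorphic to the germ in $(\C^{n+2},0)$ defined by
\[\alpha\ell+\beta g\qquad\text{and}\qquad \alpha^af-(-\beta)^ag^{a-1}.\]
Since $(a-1)(a-j)\ge j$, these functions vanish to orders at least $1$ and $j$. Their terms of those orders depend on $\beta$ only through the number $\beta(0)$, and they are $\ell$ and $f$ when $\beta(0)=0$. By (G1), for general $\beta$ these terms define a smooth complete intersection of type $(1,j)$ in $\P^{n+1}$. So the germ is smooth if $j=1$, and is an ordinary double point if $j=2$. In particular (c) holds.

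Since $\alpha\ell+\beta g$ has degree $ka+1$, an element $\zeta\in\mu_a$ acts on $\V$ by $(x,z,t)\mapsto(\zeta x,\zeta z,t)$. It permutes the $a$ points simply transitively. Locally $\X=\V/\mu_a$. Therefore $\X$ has exactly one point $b$ over $(v,0)$, and $(X_0,b)$ is the germ just described.

No other point of $\X$ lies over $v$, because $v\notin Y_t$ for $t\ne0$. So $\Oh_\P(1)$ pulls back to a line bundle on $\X\setminus\{b\}$. In the chart $y=1$, the sheaf $\Oh_\P(1)$ corresponds to the trivial bundle twisted by a character of $\mu_a$. As $\mu_a$ acts freely on $\V$, the pullback extends to a line bundle $\mathcal L$ on $\X$. The $x_i$ are sections of $\mathcal L$, and they all vanish at $b$.

\para{Points of $\Sigma$ where $\alpha=0$.}\label{zeros}
From now on let $n=2$. Then $\Sigma$ is a union of $j(a-j)$ rulings of the cone. By generality, $\alpha$ has $k$ simple zeros on each ruling, and $y\beta h\ne0$ at these zeros. Let $p$ be one of them. Then $\ell,f,g,\alpha$ are local coordinates on $\P$ at $p$.

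If $a=2$, then
\begin{equation}\label{quadratic}
F=f\alpha^2+2\ell\alpha\beta+g\beta^2.
\end{equation}
The whole construction is then symmetric under $(\alpha,f)\leftrightarrow(\beta,g)$. Since $\beta(p)\ne0$, it follows from \ref{sigma} that $X_0$ is smooth over $p$.

Suppose that $a\ge3$. The polynomial $F$ is homogeneous of degree $a$ in $(\alpha,\beta)$. Replacing $\alpha,h$ by $\alpha/\beta$, $h/\beta^a$ near $p$, we may therefore assume that $\beta=1$. Put
\[\chi_s=\sum_{i=0}^{a-2}z^{a-2-i}(s\alpha)^i,\]
and define $\V$ by the following equations, in two extra variables $z,u$:
\begin{equation}\label{four}
\begin{aligned}
tz&=\alpha\ell+g,&\qquad \alpha u&=z^{a-1}-th,\\
zu&=y\alpha^{a-1}-\ell h,& \prod_s(u+s\chi_s)&=(-1)^ah^{a-1}f.
\end{aligned}
\end{equation}
Eliminating $u$ between the equations for $\alpha u$ and $zu$, and using the equation for $tz$, gives \eqref{z2}. The last equation is monic in $u$. Hence (a) holds.

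Now work over $\{tg\ne0\}$. There $\alpha$ and $z$ have no common zero, since $g=tz-\alpha\ell$. So the equations for $\alpha u$ and $zu$ are equivalent to \eqref{z2} together with an expression for $u$ as a holomorphic function of the other variables. They also give
\[(z-s\alpha)(u+s\chi_s)=zu-s\alpha u+sz^{a-1}-y\alpha^{a-1}=-h(\ell-ts).\]
Taking the product over $s$ and using \eqref{z2}, we obtain
\[gh\prod_s(u+s\chi_s)=(-h)^a(\ell^a-t^ay).\]
Since $h$ is a unit, the last equation of \eqref{four} is equivalent to \eqref{Y}. This proves (b).

The only point of $\V$ over $p$ is $z=u=0$. Since $a\ge3$, the first, third and fourth equations of \eqref{four} have linear parts which are nonzero multiples of $g$, $\ell$ and $f$. We use them to eliminate these three coordinates. What remains of $V_0$ is
\[\{\alpha u=z^{a-1}\}\subset\C^3_{\alpha,z,u},\]
a singularity of type $A_{a-2}$. On the line $z=u=0$ we have $gh=-y\alpha^a$, so $g$ does not vanish identically. Thus (c) holds, and $X_0$ has exactly one point over $p$, of type $A_{a-2}$.

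\para{The polarisation.}\label{polarisation}
We have proved parts (ii) and (iii) of Theorem \ref{precise}. In particular $X_0$ is normal and Gorenstein. It is connected because the general fibre is, so it is irreducible.

Let $L=\mathcal L|_{X_0}$. It is ample because $X_0\to\P$ is finite, and $L^2=d$ by flatness. The line bundles $\omega_\X$ and $\mathcal L^{d-4}$ agree over $T\setminus\{0\}$ by adjunction. Since $X_0$ is an integral principal divisor, they agree on $\X$, and so $\omega_{X_0}\cong L^{d-4}$.

The sections $x_0,\dots,x_3$ vanish at $b$. At a general point of $\Gamma$, the form $\alpha\ell+\beta g$ is a polynomial of degree $k\ge1$ in $y$. So $B_1$ dominates $\Gamma$, and by \ref{outside} so does $X_0$. Since $\Gamma$ is integral of degree $a\ge2$, the $x_i$ are linearly independent on $X_0$. This proves part (i). \qed

\section{Some special limits}\label{special}

\para{Surfaces of small degree.}
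By \ref{outside}, the surface $X_0$ is birational to a cyclic cover of degree $a$ of $B_1$. The sections $x_i$ therefore define a rational map $X_0\dashrightarrow\Gamma$ of degree $ka$.

\begin{eg}
For $(a,j,k)=(2,1,1)$ we have $d=5$ and $L=\omega_{X_0}$. The canonical system has one base point and maps $X_0$ with degree $2$ to a quadric cone, as for the limits of quintics in \cite{Horikawa,Griffin}. For $(a,j,k)=(2,1,3)$ we get a smooth limit of surfaces of degree $13$, which maps to a quadric cone with degree $6$.
\end{eg}

\begin{eg}
For $(a,j,k)=(3,2,1)$ we have $d=11$, and $X_0$ has exactly three nodes. Here $B_1$ is birational to the cubic surface $\Gamma$. Thus surfaces of degree $11$ specialise to a canonical model which is birational to a cyclic triple cover of a cubic surface.
\end{eg}

\para{Threefolds with nodes.}
We prove Theorem \ref{threefolds}. Write $d=4k+1$, and take the family of \ref{family} with $n=3$ and $(a,j)=(2,1)$. Then $F$ is given by \eqref{quadratic} and $\Sigma=\P(1,1,2)$. By \ref{outside}--\ref{vertex} and the symmetry $(\alpha,f)\leftrightarrow(\beta,g)$, the threefold $X_0$ is smooth except possibly over $\Sigma\cap\{\alpha=\beta=0\}$.

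The forms $\alpha$ and $\beta$ are general of degree $2k$. So this intersection is transversal, avoids $v$, and consists of $2k^2=(d-1)^2/8$ points. At each such point $p$, the functions $\ell,f,g,\alpha,\beta$ are local coordinates on $\P$, and we may assume that $h(p)\ne0$. Near $p$, define $\V$ by the following equations, in two extra variables $z,w$:
\begin{equation}\label{node}
hg=z^2-y\alpha^2,\qquad hf=w^2-y\beta^2,\qquad h\ell=zw+y\alpha\beta,\qquad ht=\alpha w+\beta z.
\end{equation}
Condition (a) of Lemma \ref{chart} is clear. Substituting from \eqref{node} gives
\[\alpha\ell+\beta g=tz,\qquad \alpha f+\beta\ell=tw,\qquad \ell^2-fg=t^2y,\qquad F=t^2h.\]
Conversely, on $\X'\cap\{t\ne0\}$ define $z$ and $w$ by the first two of these formulas. Then the four right-hand sides of \eqref{node} equal $gF/t^2$, $fF/t^2$, $\ell F/t^2$ and $F/t$, so \eqref{node} holds. This proves (b).

The only point over $p$ is $z=w=0$. The first three equations of \eqref{node} eliminate $g$, $f$ and $\ell$, and $V_0$ becomes the ordinary double point
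\[\{\alpha w+\beta z=0\}\subset\C^4_{\alpha,\beta,z,w}.\]
The function $g$ does not vanish identically on the $z$-axis, so (c) holds. Hence $X_0$ has exactly $(d-1)^2/8$ singular points, all of them nodes. The argument of \ref{polarisation} shows that $L^3=d$, that $\omega_{X_0}\cong L^{d-5}$, and that $x_0,\dots,x_4$ are independent sections of $L$ vanishing at $b$. By Proposition \ref{criterion}(i), $X_0$ is not a hypersurface. \qed

\para{The remaining degrees.}
The construction stops at two visible places. If $j\ge3$, then the germ in \ref{vertex} has multiplicity $j$, so it is not a Du Val singularity. If $n\ge3$, then $\alpha$ and $\beta$ must have a common zero on $\Sigma$, and this is what produces the nodes above. A different idea seems to be needed for surfaces of degrees $7,23,31,\dots$, and for smooth limits of threefolds.

\end{document}
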